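\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\s{\sigma}
\def\k{\kappa}
\def\E{{\cal E}}
\def\S{{\cal S}}
\def\C{{\cal C}}
\def\tr{{\rm tr}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Evolution of the fragments of a split folded string in AdS$_3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the classical equations of motion for the two closed strings produced when a folded spinning string in AdS$_3$ is cut. For any spin, any position of the cut and any time, each embedding coordinate is a ratio of two convergent Fredholm series. Their kernel is built from the folded profile and one elliptic integral. The denominator is the exponential of half a world-sheet area and never vanishes. We also find the quasi-momentum of a fragment in closed form. It obeys a Kronig--Penney relation with infinitely many open gaps, so the fragments are never finite-gap strings. We show that the kink made by the cut never disappears, and compute its bending angle on the way to the fold. At large spin a fragment stays nearly straight for all time, and carries radiation with a universal spectrum and total energy $\sqrt\lambda\,(1-\ln2)/2\pi$. The series solution extends to any splitting or joining in AdS$_3\times$S$^3$.
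\end{abstract}

\section{Introduction}

The classical splitting of a rotating string was solved in flat space by Iengo and Russo \cite{IR}, and studied on $R_t\times S^5$ in \cite{PPZ}. Murchikova \cite{M} considered the folded string in AdS$_3$ \cite{GKP},
\begin{equation}\label{gkp}
\begin{gathered}
Y_0+iY_5=\cosh\rho\;e^{i\k\tau},\qquad Y_1+iY_2=\sinh\rho\;e^{iw\tau},\\
\sinh\rho=\ell\,{\rm sn}[\k\ell^{-1}\s,-\ell^2],\qquad
\k=\frac2\pi\,\ell\,\mathbb K[-\ell^2],\qquad \frac{w^2}{\k^2}=1+\frac1{\ell^2}.
\end{gathered}
\end{equation}
That paper gives the energies and spins of the fragments (see \cite{Wu} for charges in AdS$_4\times CP^3$). Their evolution was found only in a formal large-spin approximation, which violates the string equations at the ends. The exact problem was left open, with a qualitative prediction for the shape and a proposal to use finite-gap methods.

The closest later result is due to Vicedo \cite{V}. He reduced splitting on $R_t\times S^3$ to a sequence of Birkhoff factorization problems, one for each tile cut out of the world-sheet by the kinks. The solvability of these problems rests on the compactness of $SU(2)$. For $SL(2,R)$, a general sigma-model solution can blow up in finite time \cite{TU}. Exact solutions with kinks are known in AdS$_3$ for segmented strings \cite{seg}, but the fragments of (\ref{gkp}) are not of this kind.

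Here we find the exact evolution. A fragment is the piece $\s_0\le\s\le\pi-\s_0$ of (\ref{gkp}) at $\tau=0$, with its ends identified. Set $\rho_0=\rho(\s_0)$, $\rho_0'=\rho'(\s_0)$ and
\begin{equation}\label{defs}
\begin{gathered}
a=\frac{w+\k}2,\qquad b=\frac{w-\k}2,\qquad P=a-be^{2\rho},\qquad
u=\frac{2-z-z^{-1}}4,\qquad v=\frac{z^{-1}-z}4,\\
\Omega^2=a^2-\k wu,\qquad
\theta(\s)=v\,\Omega\int_{\s_0}^{\s}\frac{P\,ds}{a-uP},
\end{gathered}
\end{equation}
where $z$ is the spectral parameter. In the variable $e^{2\rho}$, $\theta$ is an incomplete elliptic integral of the third kind. Our main result is that, for all $\tau$ and $\s$,
\begin{equation}\label{main}
\begin{pmatrix}Y_0+Y_1&Y_5-Y_2\\-Y_5-Y_2&Y_0-Y_1\end{pmatrix}
=\frac1Z\begin{pmatrix}Z_{11}&Z_{12}\\Z_{21}&Z_{22}\end{pmatrix}
\begin{pmatrix}e^{\rho_0}&0\\0&e^{-\rho_0}\end{pmatrix},\qquad Z\ge1 .
\end{equation}
Here $Z$ and $Z_{ij}$ are the everywhere convergent series (\ref{Z}), (\ref{Zij}). Their terms are contour integrals of the matrix (\ref{T}), which is elementary in $\rho$, $\rho'$ and $\theta$. There is no recursion over tiles, and no factorization problem remains to be solved.

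The quasi-momentum $p(z)$, which generates the conserved charges of the fragment, is given by
\begin{equation}\label{KP}
\cos p=\cos\Theta-\gamma\sin\Theta,\qquad \Theta=\theta(\pi-\s_0),\qquad \gamma=\frac{v\rho_0'}{\Omega}.
\end{equation}
The energy and spin of \cite{M} are its leading coefficients at $z=\pm1$. We prove that the spectral curve has infinite genus for every spin and every cut. Hence no curve of finite genus describes the fragments.

We then make the qualitative prediction of \cite{M} precise. On its way from the cut to the fold, the kink bends the string by an angle $\chi$, where
\begin{equation}\label{angle}
\cot\chi=w\cosh\rho(\s)\left[\int_{\s_0}^{\s}\tanh^2\rho\,ds-\frac{\tanh\rho_0}{\rho_0'}\right].
\end{equation}
When both fragments are long, each stays nearly straight for all time, in the sense of (\ref{shape}). Its action variables are then distributed in rapidity $\beta$ with the density
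\begin{equation}\label{dens}
\frac{dI}{d\beta}=\frac{\sqrt\lambda}{4\pi^2}\,\frac{\ln\cosh\beta}{\sinh^2\beta\,\cosh^2\beta},
\end{equation}
which depends neither on the spin nor on the position of the cut.

Several of our tools are known. The nonlinear d'Alembert construction is Krichever's \cite{K}, and the passage from a factorization problem to a Fredholm equation is Plemelj's \cite{P}. The determinant is of Widom's type, and we compute it by a version of his differentiation formula \cite{W,CGL}. We derive what we need from these methods, since the data have kinks and the group is not compact.

Section 2 solves the Cauchy problem for a general closed string with kinks. Section 3 checks the flat limit. Section 4 treats the fragments of (\ref{gkp}), and Section 5 adds motion on the sphere.

\section{Evolution of closed strings in AdS$_3$. General formalism}

\subsection{Equations and global existence}

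Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $H={\rm diag}(1,-1)$. In global coordinates, the matrix on the left of (\ref{main}) is
\begin{equation}\label{g}
g=e^{(t+\phi)J/2}\,e^{\rho H}\,e^{(t-\phi)J/2}\in SL(2,R).
\end{equation}
Put $x^\pm=\tau\pm\s$, $\partial_\pm=\frac12(\partial_\tau\pm\partial_\s)$ and $j_\pm=\partial_\pm g\,g^{-1}$. The conformal gauge equations are
\begin{equation}\label{eom}
\partial_-j_+=\tfrac12[j_-,j_+],\qquad \partial_+j_-=\tfrac12[j_+,j_-].
\end{equation}
The form $\ip{j}{k}=-\frac12\tr jk$ has signature $(+--)$, and $\partial_aY\cdot\partial_bY=-\ip{j_a}{j_b}$. Let $\C$ be the future cone, $\ip jj\ge0$, $\ip Jj\ge0$. On $\C$ the operator norm obeys $\|j\|\le2\ip Jj$. The Virasoro constraints in pure AdS$_3$ are $\ip{j_\pm}{j_\pm}=0$, so a string moving forward in time has $j_\pm\in\C$.

In this section $g(0,\s)$ is any continuous periodic function, and $j_\pm(0,\s)\in\C$ are periodic and piecewise smooth. We let $\s$ run over the real line. The characteristics through the jumps of the data divide the plane into tiles. A solution is a pair $j_\pm$, continuous on each closed tile, that obeys (\ref{eom}) integrated along the characteristics.

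Picard iteration gives a unique solution for a time depending only on $\sup\|j_\pm\|$. Equations (\ref{eom}) transport each current by conjugation. They therefore preserve both $\C$ and the Virasoro constraints.

To continue the solution, consider the points
\begin{equation}\label{ABC}
C=(\tau,\s),\qquad A=(0,\s-\tau),\qquad B=(0,\s+\tau).
\end{equation}
The densities $\varepsilon_\pm=\ip J{j_\pm}\ge0$ satisfy $\partial_-\varepsilon_++\partial_+\varepsilon_-=0$. Integration over the triangle $ABC$ gives
\begin{equation}
\int_A^C\varepsilon_+dx^++\int_B^C\varepsilon_-dx^-=\int_A^B(\varepsilon_++\varepsilon_-)\,d\s\le c\tau,
\end{equation}
with $c$ fixed by the data. Since $\|\partial_\mp j_\pm\|\le2\varepsilon_\mp\|j_\pm\|$, Gronwall's inequality yields
$\|j_\pm(C)\|\le e^{2c\tau}\sup\|j_\pm(0,\cdot)\|$.
The same argument applies for $\tau<0$. Thus the solution exists on the whole plane, and by uniqueness it is periodic in $\s$. (For existence results for smooth strings, see \cite{Mu}.)

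\subsection{A linear integral equation}

The Lax system \cite{ZM} is
\begin{equation}\label{lax}
\partial_+\Psi=\frac{1-z}2\,j_+\Psi,\qquad \partial_-\Psi=\frac{1-z^{-1}}2\,j_-\Psi,\qquad \Psi(0,\s_0;z)=1 .
\end{equation}
The connection is flat in each tile, and its tangential component is continuous across the edges. So $\Psi$ exists everywhere and is holomorphic for $z\neq0$. Moreover,
\begin{equation}\label{rec}
\Psi(\tau,\s;1)=1,\qquad g(\tau,\s)=\Psi(\tau,\s;-1)\,g(0,\s_0).
\end{equation}
This $g$ is periodic in $\s$, because its currents and its initial values are. The matrix $T(s,z)=\Psi(0,s;z)$ depends only on the data:
\begin{equation}\label{ode}
\partial_sT=(u\,j_\s+v\,j_\tau)\,T,\qquad T(\s_0,z)=1 .
\end{equation}
Here $u,v$ are defined in (\ref{defs}) and obey $v^2=u^2-u$.

Transport along the two null sides of the triangle gives
\begin{equation}\label{U}
\Psi_C=U_+\Psi_A=U_-\Psi_B,\qquad U_\pm(1)=1,\qquad \det U_\pm=1,
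\end{equation}
where $U_+$ is entire in $z$ and $U_-$ is entire in $1/z$.

Consider square integrable row vectors $f(z)$ on a circle $|z|=r<1$. Let $\Pi$ be the projection onto non-negative powers of $z$. To any world-sheet point $C$ assign the projection
\begin{equation}
\Pi_Cf=\Pi\big(f\Psi_C^{-1}\big)\,\Psi_C .
\end{equation}
By (\ref{U}), $\Pi_C$ has the same range as $\Pi_A$ and the same null space as $\Pi_B$.

Apply these operators to the rows of $f=\Psi_C/(z-1)$. The function $U_+/(z-1)$ is holomorphic inside the circle, so $\Pi_Af=f$. The function $(U_--1)/(z-1)$ is holomorphic outside and vanishes at infinity, so $\Pi_Bf=\Psi_B/(z-1)$. Therefore $(1+\Pi_B-\Pi_A)f=\Psi_B/(z-1)$. Writing $\Pi$ as a Cauchy integral, we obtain
\begin{equation}\label{int}
\Psi_C(z)+\oint\frac{d\zeta}{2\pi i}\,\Psi_C(\zeta)K(\zeta,z)=T(\s+\tau,z),
\end{equation}
\begin{equation}\label{K}
K(\zeta,z)=\frac{z-1}{\zeta-1}\;
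\frac{T(\s+\tau,\zeta)^{-1}T(\s+\tau,z)-T(\s-\tau,\zeta)^{-1}T(\s-\tau,z)}{\zeta-z}.
\end{equation}
The kernel is regular at $\zeta=z$. By analyticity, (\ref{int}) holds for all $z\ne0$.

\subsection{The determinant and the solution}

The operator in (\ref{int}) is similar to $1+\Pi_B-\Pi_A$. The difference $\Pi_B-\Pi_A$ has an analytic kernel and is of trace class. We now show that
\begin{equation}\label{area}
Z\equiv\det(1+\Pi_B-\Pi_A)=\exp\left(\frac12\iint_\Diamond\ip{j_+}{j_-}\,dx^+dx^-\right),
\end{equation}
where $\Diamond$ is the null rectangle with left corner $A$ and right corner $B$.

For this calculation, let $B$ move along its line $x^-={\rm const}$, and let $C$ be the top corner of the rectangle. Start from $x^+_B=x^+_A$. There $\Pi_A$ and $\Pi_B$ have the same null space, so $(\Pi_B-\Pi_A)^2=0$ and $Z=1$.

Let $\varphi_{-1}$ denote the coefficient of $z^{-1}$ in $\varphi$. From (\ref{lax}) and $\Pi(z\varphi)-z\Pi\varphi=\varphi_{-1}$ we get
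\begin{equation}
(\partial_+\Pi_B)f=\tfrac12\,(f\Psi_B^{-1})_{-1}\;j_+(B)\,\Psi_B .
\end{equation}
This operator has rank at most two, and its range lies in that of $\Pi_B$. For $h$ in the range of $\Pi_B$ we have $(1+\Pi_B-\Pi_A)\Pi_Ch=\Pi_B\Pi_Ch=h$. Expand $U_-=U_0+U_1/z+\dots$. For a constant row $k$, we have $\Pi_C(k\Psi_B)=kU_0^{-1}U_-\Psi_B$. Hence, as long as $Z\neq0$,
\begin{equation}
\partial_+\ln Z={\rm Tr}\,(\Pi_C\,\partial_+\Pi_B)=\tfrac12\tr\big(j_+(B)\,U_0^{-1}U_1\big).
\end{equation}
Along $BC$, equations (\ref{lax}) and (\ref{eom}) give
\begin{equation}
\partial_-(U_0^{-1}U_1)=-\tfrac12U_0^{-1}j_-U_0,\qquad j_+=U_0\,j_+(B)\,U_0^{-1}.
\end{equation}
So $\partial_+\ln Z=\frac12\int_B^C\ip{j_+}{j_-}dx^-$. The right side is locally bounded, so $Z$ cannot reach zero, and (\ref{area}) follows.

Since $j_\pm\in\C$, we have $Z\ge1$. In pure AdS$_3$, the integral in (\ref{area}) is the proper area of $\Diamond$.

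Equation (\ref{int}) is therefore always uniquely solvable. Fredholm's formulas give $\Psi_{ij}(\tau,\s;-1)=Z_{ij}/Z$, with
\begin{align}
Z&=\sum_{n=0}^\infty\frac1{n!}\sum_{\alpha_1,\dots,\alpha_n=1}^2\oint\prod_{k=1}^n\frac{d\zeta_k}{2\pi i}\;
\det\big[K_{\alpha_k\alpha_l}(\zeta_k,\zeta_l)\big],\label{Z}\\
Z_{ij}&=\sum_{n=0}^\infty\frac1{n!}\sum_{\alpha_1,\dots,\alpha_n=1}^2\oint\prod_{k=1}^n\frac{d\zeta_k}{2\pi i}\;
\det\begin{pmatrix}T_{ij}(\s+\tau,-1)&T_{i\alpha_l}(\s+\tau,\zeta_l)\\
K_{\alpha_kj}(\zeta_k,-1)&K_{\alpha_k\alpha_l}(\zeta_k,\zeta_l)\end{pmatrix}.\label{Zij}
\end{align}
Here $k,l=1,\dots,n$, so the second determinant has order $n+1$. If all entries are bounded by $c\geq1$, Hadamard's inequality bounds the $n$-th term of either series by $2^nc^{n+1}(n+1)^{(n+1)/2}/n!$. Both series thus converge absolutely, and uniformly on bounded regions of the world-sheet. Together with (\ref{rec}), they solve the Cauchy problem once $T$ is known.

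\section{The flat space limit}

For a small string and short times, we keep only terms linear in the currents. Put $y_\pm(s)=\int_{\s_0}^sj_\pm(0,s')\,ds'$ and $\delta y_\pm=y_\pm(\s+\tau)-y_\pm(\s-\tau)$. Then
\begin{equation}
T=1+\frac{1-z}2\,y_+-\frac{1-z^{-1}}2\,y_-,\qquad
K=\frac{z-1}{2(\zeta-1)}\Big(\delta y_++\frac{\delta y_-}{z\zeta}\Big).
\end{equation}
Only the pole at $\zeta=0$ contributes to (\ref{int}), and we find
\begin{equation}
\Psi(\tau,\s;-1)=1+y_+(\s+\tau)-y_-(\s-\tau).
\end{equation}
This is d'Alembert's formula for periodically continued data. For the cut folded string it is the solution of \cite{IR}.

\section{Fragments of the folded string in AdS$_3$}

\subsection{Initial data}

We allow $\rho$ to take both signs, so that (\ref{gkp}) holds for all $\s$. The folds are at $\rho=\pm\rho_*$, where $e^{2\rho_*}=a/b$. Fragment I of \cite{M} is the interval $[\s_0,\pi-\s_0]$. After a rotation by $\pi$, fragment II is the same interval with $\s_0\to-\s_0$. We treat both at once by taking $|\s_0|<\pi/2$. Then $\rho'_0>0$.

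The parent string is $g=e^{a\tau J}e^{\rho H}e^{-b\tau J}$. At $\tau=0$ its currents are
\begin{equation}
j_\s=\rho'H,\qquad j_\tau=\begin{pmatrix}0&P\\-Q&0\end{pmatrix},\qquad P=a-be^{2\rho},\qquad Q=a-be^{-2\rho},
\end{equation}
with $0\le P,Q\le\k w/a<a$. Using $\rho'^2=\k^2\cosh^2\rho-w^2\sinh^2\rho$, one finds
\begin{equation}\label{id}
PQ=\rho'^2,\qquad a(P+Q)=PQ+\k w,\qquad \rho''=a(P-Q),\qquad P'=-2\rho'(a-P).
\end{equation}
In particular $j_\pm\in\C$. The data of the fragment are obtained by repeating the interval $[\s_0,\pi-\s_0]$ with period $L=\pi-2\s_0$. At each junction, $\rho'$ jumps from $-\rho_0'$ to $\rho_0'$.

\subsection{String with an arbitrary spin. The exact evolution}

Put $R=a-uP$. By (\ref{id}) and $v^2=u^2-u$,
\begin{equation}\label{key}
R\,(a-uQ)=\Omega^2+v^2\rho'^2 .
\end{equation}
We claim that on $[\s_0,\pi-\s_0]$ equation (\ref{ode}) has the fundamental solution $Fe^{\theta J}$, where
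\begin{equation}
F(\s)=\frac1{\sqrt R}\begin{pmatrix}R&0\\v\rho'&\Omega\end{pmatrix}.
\end{equation}
With $\hat F=\sqrt R\,F$, the equation to be checked is
\begin{equation}
\hat F'-\frac{R'}{2R}\hat F+\theta'\hat FJ=\begin{pmatrix}u\rho'&vP\\-vQ&-u\rho'\end{pmatrix}\hat F .
\end{equation}
Its $(12)$ entry is $\theta'=v\Omega P/R$, which is the definition (\ref{defs}). The diagonal entries both reduce to $R'/2=\rho'(uR+v^2P)$, and each side of this equals $u\rho'(a-P)$. The $(21)$ entry then becomes
\begin{equation}
\rho''-\frac PR\,(\Omega^2+v^2\rho'^2)+QR=0 .
\end{equation}
By (\ref{key}), the left side is $\rho''-a(P-Q)$, which vanishes. This proves the claim.

By periodicity, for $\s_0\le s\le\pi-\s_0$ and any integer $n$,
\begin{equation}\label{T}
T(s+nL,z)=F(s)\,e^{\theta(s)J}F(\s_0)^{-1}M^n,\qquad M=F(\pi-\s_0)\,e^{\Theta J}F(\s_0)^{-1}.
\end{equation}
The powers of the monodromy are $M^n=[M\sin np-\sin(n-1)p]/\sin p$, where $\tr M=2\cos p$.

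It remains to fix the contour and the branches. In the annulus $\k/w<|z|<w/\k$ we take $\Omega=\frac12\sqrt{w+\k z}\,\sqrt{w+\k/z}$. The real values of $u$ in this annulus are less than $a^2/\k w$, so $R$ is never zero or negative. We may therefore use principal square roots throughout, and any radius $\k/w<r<1$.

Substituting (\ref{T}) into (\ref{K}), (\ref{Z}) and (\ref{Zij}), and using $g(0,\s_0)=e^{\rho_0H}$, we obtain (\ref{main}).

\subsection{Charges and the spectral curve}

At the two ends of the interval, $R$ is the same and $\rho'$ is opposite. Hence
\begin{equation}
F(\s_0)^{-1}F(\pi-\s_0)=\begin{pmatrix}1&0\\-2\gamma&1\end{pmatrix}.
\end{equation}
The trace of $M$ then gives (\ref{KP}). It is conserved because the connection is flat and periodic. For $\s_0\to-\pi/2$ the fragment is the whole string and $\gamma\to0$. We then recover the known elliptic curve of the folded string (see e.g. \cite{De}).

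The energy and spin in the rest frame, $E=\sqrt\lambda\,\E$ and $S=\sqrt\lambda\,\S$, are fixed by the Noether charges $\oint j_\tau d\s$ and $\oint g^{-1}j_\tau g\,d\s$. Their norms are $2\pi(\E-\S)$ and $2\pi(\E+\S)$, respectively. Thus
\begin{equation}\label{ES}
4\pi^2(\E-\S)^2=\oint P\,d\s\oint Q\,d\s,\qquad
4\pi^2(\E+\S)^2=\oint Pe^{-2\rho}d\s\oint Qe^{2\rho}d\s .
\end{equation}
These are the formulas of \cite{M} in factorized form, and they provide a check. As $z\to\pm1$, equation (\ref{KP}) gives $p^2\simeq\Theta(\Theta+2\gamma)$. Integrating $\rho''$ over the interval, we have
$\oint(Q-P)\,d\s=2\rho_0'/a$ and $\oint(Qe^{2\rho}-Pe^{-2\rho})\,d\s=2\rho_0'/b$.
It follows that $p^2\simeq4\pi^2v^2(\E\mp\S)^2$, as it should.

The branch points of the spectral curve are the zeros of odd order of
\begin{equation}\label{disc}
\sin^2p=\sin\Theta\,\big[(1-\gamma^2)\sin\Theta+2\gamma\cos\Theta\big].
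\end{equation}
A string is finite-gap when there are finitely many of them \cite{D}. Take $z=e^{2\beta}$ with $\beta$ real. Then $u=-\sinh^2\beta$, $v=-\sinh\beta\cosh\beta$, and
\begin{equation}\label{Th}
-\Theta=\Omega\oint\frac{P\tanh\beta\;d\s}{a-(a-P)\tanh^2\beta},\qquad \Omega^2=a^2+\k w\sinh^2\beta .
\end{equation}
This function is odd in $\beta$. Since $0\le P<a$, it has a positive derivative and tends to infinity with $\beta$. So for each integer $n\ne0$ there is exactly one $\beta_n$ with $\Theta=\pi n$. At that point $\partial_\beta\Theta\ne0$ and $\gamma\neq0$, so (\ref{disc}) has a simple zero.

The genus is therefore infinite for every $\ell>0$ and every $|\s_0|<\pi/2$.

\subsection{The kink}

Two kinks leave the cut. They are mirror images on the two layers of the string, so we follow the one on $\s=\s_0+\tau$. Its tangent $e=\dot Y+Y'$ is continuous across this line. Let $n$ and $\tilde n$ be the values of $\dot Y-Y'$ just ahead of the kink and just behind it.

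By the equations of motion, both $n$ and $\tilde n$ are parallel transported along the kink. (The transport equation for the jump appears in \cite{V}.) At $\tau=0$ we have $\tilde n=e$, because $Y'$ changes sign at the junction. Hence
\begin{equation}\label{cons}
n\cdot\tilde n=-2\rho_0'^2\qquad\hbox{for all }\tau .
\end{equation}
The two null directions never coincide, so the kink never disappears.

For $\s_0<\s<\pi/2$, the solution ahead of the kink is still (\ref{gkp}). In the static orthonormal frame along $(t,\rho,\phi)$,
\begin{equation}
e=(\k\cosh\rho,\ \rho',\ w\sinh\rho),\qquad Y'=(0,\rho',0),\qquad
N=\frac{(w\sinh\rho,\ 0,\ \k\cosh\rho)}{\rho'},
\end{equation}
where $N$ is the unit normal to the parent surface. Also $n=e-2Y'$ and $e\cdot n=-2\rho'^2$.

Let $\nabla$ be the covariant derivative along $e$. We have $\nabla n=0$ and $N\cdot\nabla e=2N\cdot\dot Y'=2\k w$. These give $\nabla N=\k w\,n/\rho'^2$. Integrating with the help of (\ref{cons}),
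\begin{equation}
\tilde n\cdot N=-2\k w\rho_0'^2\,W,\qquad W=\int_{\s_0}^\s\frac{ds}{\rho'^2}.
\end{equation}
This relation, (\ref{cons}) and $\tilde n^2=0$ determine $\tilde n$:
\begin{equation}
\tilde n=\rho_0'^2\big[\rho'^{-2}e+(\k wW)^2\,n-2\k wW\,N\big].
\end{equation}
The tangent plane behind the kink is thus spanned by $e$ and $\k wWY'+N$. Its direction at fixed $t$ is
\begin{equation}
\Big(0,\ \ \k wW\rho'-\frac w\k\tanh\rho,\ \ \frac{\rho'}{\k\cosh\rho}\Big).
\end{equation}
Ahead of the kink the string is radial. The angle between the two tangent lines, defined modulo $\pi$ and measured in the rest frame of the parent, therefore obeys
$\cot\chi=w\cosh\rho\,(\k^2W-\tanh\rho/\rho')$.
The identity $(\tanh\rho/\rho')'=\k^2/\rho'^2-\tanh^2\rho$ turns this into (\ref{angle}).

\subsection{Large-spin limit}

Let both fragments be long:
\begin{equation}\label{lim}
D\equiv\rho_*-\rho_0\to\infty,\qquad \rho_*+\rho_0\to\infty .
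\end{equation}

\paragraph{Bending.}
We have $\rho'<w$, and in this limit $\rho_0'/w\to1$. So (\ref{angle}) gives
\begin{equation}
\cot\chi\ge\cosh\rho\,\big(\rho-\rho_0-\tanh\rho-o(1)\big),
\end{equation}
with equality in the limit if $\rho$ and $\rho_0$ are held fixed. The angle is small far from the cut, as anticipated in \cite{M}. At a fixed distance from a fixed cut it stays finite. The world surface therefore changes even at infinite spin, an effect absent from the formal $\k=w$ approximation.

\paragraph{Energy.}
Put $y=\rho_*-\rho\in[0,D]$. Then $P=a(1-e^{-2y})$, $Q=a(1-e^{-2(\rho_*+\rho)})$ and $d\s=|dy|/\sqrt{PQ}$. The integrals of $(1-e^{-2y})^{1/2}-1$ and $(1-e^{-2y})^{-1/2}-1$ over $y>0$ are $\ln2-1$ and $\ln2$. Hence
\begin{equation}
\begin{aligned}
\oint P\,d\s&=2(D+\ln2-1)+o(1),&\qquad \oint Pe^{-2\rho}d\s&\sim e^{-2\rho_0},\\
\oint Q\,d\s&=2(D+\ln2)+o(1),& \oint Qe^{2\rho}d\s&\sim2e^{2\rho_*}.
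\end{aligned}
\end{equation}
From (\ref{ES}),
\begin{equation}\label{asy}
\pi(\E-\S)=D+\ln2-\tfrac12+o(1),\qquad 2\pi(\E+\S)\sim\sqrt2\,e^{D}.
\end{equation}
Eliminating $D$, we get
\begin{equation}\label{exc}
\E-\S=\frac{\ln(8\pi\S)-1}\pi+\frac{1-\ln2}{2\pi}+o(1).
\end{equation}
The first term is the value for an unexcited folded string of the same spin \cite{BFTT}. The second is the excitation energy left by the cut.

\paragraph{Radiation.}
The action variable of a gap is its filling fraction $I=\frac{\sqrt\lambda}{8\pi^2}\big|\oint(x+x^{-1})\,dp\big|$ \cite{D}. In our variables $x=\coth\beta$. Integration by parts gives
\begin{equation}\label{I}
I=\frac{\sqrt\lambda}{4\pi^2}\int_{\rm gap}\frac{G(\cos p)\,d\beta}{\sinh^2\beta\cosh^2\beta},\qquad
G(c)=\frac1\pi\int_0^\pi\ln|2c-2\cos\psi|\,d\psi .
\end{equation}
Here we used that $G(c)={\rm arccosh}|c|$ for $|c|\ge1$, and $G(c)=0$ for $|c|\le1$.

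In the limit (\ref{lim}), equations (\ref{KP}) and (\ref{Th}) give
\begin{equation}
\gamma\to-\sinh\beta,\qquad \Theta=-2D\sinh\beta+O(1).
\end{equation}
These estimates and their $\beta$-derivatives are uniform for bounded $\beta$. So in $\cos p=\sqrt{1+\gamma^2}\,\cos(\Theta+\arctan\gamma)$ the amplitude tends to $\cosh\beta$, and the phase becomes uniformly distributed. Exchanging the two angular integrals, we find the phase average
\begin{equation}
\frac1\pi\int_0^\pi G(\cosh\beta\cos\varphi)\,d\varphi
=\ln\cosh\beta+\frac1\pi\int_0^\pi G\Big(\frac{\cos\psi}{\cosh\beta}\Big)d\psi=\ln\cosh\beta .
\end{equation}
The sum of (\ref{I}) over the gaps in any compact interval not containing $\beta=0$ therefore converges to the integral of (\ref{dens}).

This result has an independent check. The string has total length $2D$, so the $n$-th gap corresponds to the momentum $2\pi|n|/2D\simeq2|\sinh\beta|$. The transverse AdS$_3$ mode of a long string has mass 2 \cite{FT}, so one quantum has energy $2\cosh\beta$. With $s=\sinh\beta$, the density (\ref{dens}) carries the energy
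\begin{equation}
\int2\cosh\beta\;dI=\frac{\sqrt\lambda}{4\pi^2}\int_{-\infty}^\infty\frac{\ln(1+s^2)}{s^2(1+s^2)}\,ds=\sqrt\lambda\,\frac{1-\ln2}{2\pi}.
\end{equation}
This is exactly the excess in (\ref{exc}), which was obtained from the Noether charges alone.

\paragraph{Shape at all times.}
Go to the rest frame of the fragment, where $\oint j_\tau d\s=2\pi(\E-\S)J$. The matrix $q=g^{-1}Jg$ lies in the hyperbolic plane $\ip qq=1$. By (\ref{g}), its polar coordinates are $(2\rho,\phi-t)$. So at fixed $t$ a straight folded string is mapped to a geodesic segment covered twice.

Fix any $\tau$, and parametrize the closed curve $q(\s)$ by $ds=2\ip J{j_\tau}d\s$. The total range of $s$ is $\Lambda=4\pi(\E-\S)$. We have $\partial_\s q=g^{-1}[J,j_+-j_-]g$, and for $j\in\C$ the length of $[J,j]$ is at most $2\ip Jj$. Hence the curve has speed at most one.

Let $\delta$ be its diameter, attained at the points $q_1$ and $q_2$. Put $\eta=\Lambda-2\delta\ge0$. The distance from $q(s)$ to $q_i$ is at most $\delta$, and at most their separation in $s$. Therefore
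\begin{equation}
\oint\ip{q_i}{q}\,ds\le2\sinh\delta+\eta\cosh\delta\le(2+\eta)\cosh\delta .
\end{equation}
Let $\bar q=(q_1+q_2)/(2\cosh\frac\delta2)$ be the midpoint. Use first the reversed Cauchy--Schwarz inequality, and then $2\ip J{j_\tau}J-j_\tau\in\C$. This gives
\begin{equation}
2\pi(\E+\S)\le\oint\ip{\bar q}{g^{-1}j_\tau g}\,d\s\le\oint\ip{\bar q}q\,ds
\le(2+\eta)\frac{\cosh\delta}{\cosh\frac\delta2}\le(2+\eta)\,e^{\delta/2}.
\end{equation}
Since $\delta/2=(\Lambda-\eta)/4$, we conclude from (\ref{asy}) that
\begin{equation}
(2+\eta)\,e^{-\eta/4}\ \ge\ 2\pi(\E+\S)\,e^{-\pi(\E-\S)}\ \to\ \sqrt{e/2}\,.
\end{equation}
The left side decreases for $\eta>2$, and $11e^{-9/4}<1.16<\sqrt{e/2}$. So for sufficiently long fragments, $\eta<9$ at every $\tau$.

Let $h$ be the distance from the geodesic through $q_1$ and $q_2$, and $\xi$ the coordinate along it. The metric is $dh^2+\cosh^2h\,d\xi^2$. The length of the curve is at most $\Lambda$, while $\oint|d\xi|\ge2\delta$. Hence, for all $\tau$,
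\begin{equation}\label{shape}
\oint(\cosh h-1)\,|d\xi|<9,\qquad \oint|d\xi|=4\ln\S+O(1).
\end{equation}
The mean square distance of the curve from a straight line is thus $O(1/\ln\S)$, uniformly in time.

\section{Fragments in AdS$_3\times$S$^5$}

Let the string also rotate with frequency $\nu$ and wind $m$ times on the sphere, as in Section 5 of \cite{M}. Put $\mu^2=\nu^2+m^2$. At an allowed cut $mL$ is a multiple of $2\pi$, so the sphere part closes smoothly and continues unchanged.

The AdS profile now obeys $\rho'^2=\k^2\cosh^2\rho-w^2\sinh^2\rho-\mu^2$. The first identity in (\ref{id}) becomes $PQ=\rho'^2+\mu^2$, and the other three are unchanged. The currents are timelike and lie in $\C$. Equation (\ref{key}) holds with
\begin{equation}
\Omega^2=a^2-\k wu+\mu^2v^2 .
\end{equation}
The derivation of (\ref{T}) used only (\ref{key}) and those three identities. So the evolution (\ref{main}) and the quasi-momentum (\ref{KP}) remain valid with this $\Omega$.

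On $|z|=1$ we have $0\le u\le1$ and $v^2\le0$. Hence $R>0$ there, and $\Omega^2>0$ by (\ref{key}). Any radius $r<1$ close enough to 1 can therefore be used. For real $\beta>0$, $\Omega$ still increases without bound, so the genus is again infinite.

The method is not limited to circular motion. For a general string in AdS$_3\times$S$^3$, the sphere part is an $SU(2)$ field obeying (\ref{eom}). Conjugation preserves the norms of its currents, so it exists for all time. Sections 2.2 and 2.3 apply to it unchanged, except that (\ref{area}) gives $Z>0$ in place of $Z\ge1$. The products of any splitting or joining in AdS$_3\times$S$^3$ are thus given by (\ref{Z}) and (\ref{Zij}) for each factor, in terms of the transfer matrices of the incoming strings. For $R_t\times S^3$, this replaces the recursion of \cite{V} by a single formula.

\section*{Concluding remarks}

We have found the evolution of the fragments of the folded string for all spins, cuts and times. We have also obtained their quasi-momentum, and at large spin their radiation spectrum and a bound on their shape.

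The general solution is a convergent series, and we have not summed it. The infinite genus rules out a finite-gap expression for the sum. The bending angle is known in closed form only up to the first arrival of the kink at the fold; later values must be extracted from the series. We expect the motion to be linear on an infinite-dimensional torus associated with (\ref{KP}), and hence almost periodic, but we have not proved this.

\end{document}
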